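\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\WVP}{\mathrm{WVP}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\OSP}{\mathrm{OSP}}
\newcommand{\Gra}{\mathbf{Gra}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\Str}{\mathbf{Str}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\Sing}{\mathrm{Sing}}
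\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Reflections and the levels of $\WVP$]{Reflective subcategories and the levels of the Weak Vop\v{e}nka Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagaria and Wilson proved that, for $n\geq 2$, the Weak Vop\v{e}nka Principle ($\WVP$) at level $\Sigma_n$ holds if and only if there is a $\Sigma_n$-strong cardinal. We extend their theorem to the forms of $\WVP$ that assert the existence of universal objects. A $\Sigma_n$-strong cardinal exists if and only if every $\Pi_{n-1}$-definable limit-closed class of structures has an initial object, if and only if every $\Pi_{n-1}$-definable class of graphs has an infimum, and, for $n\geq 3$, if and only if every $\Pi_{n-2}$-definable class of graphs has a supremum (theorem \ref{main}). The version with parameters proves their conjecture on reflective subcategories, at every level. The orthogonal subcategory problem falls between the levels: it has a positive answer for all $\bS_n$-definable classes of morphisms if and only if either Vop\v{e}nka's Principle holds at level $\bS_n$ or $\WVP$ holds at level $\bS_{n+1}$ (theorem \ref{osp}).
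\end{abstract}

\maketitle

\section{Introduction}

The Weak Vop\v{e}nka Principle ($\WVP$) says that $\mathbf{Ord}^{op}$ has no full embedding into the category $\Gra$ of graphs. Ad\'amek, Rosick\'y and Trnkov\'a \cite{ART} isolated this consequence of Vop\v{e}nka's Principle ($\VP$) while studying the following two statements about locally presentable categories. Both turned out to be equivalent to it (see \cite{AR} 6.D).
\begin{itemize}
\item[(I)] All limit-closed full subcategories are reflective.
\item[(II)] For every class $\Se$ of morphisms, the class $\Se^\perp$ of objects orthogonal to $\Se$ is reflective.
\end{itemize}
Whether (II) holds in a given category is the \emph{orthogonal subcategory problem} of Freyd and Kelly \cite{FK}. A third statement was shown in \cite{AR93} to be equivalent to the so-called semi-weak form of the principle.
\begin{itemize}
\item[(III)] For every class $\Se$ of morphisms, the class of objects injective with respect to $\Se$ is weakly reflective.
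\end{itemize}
Wilson \cite{W1,W2} proved that the weak and semi-weak forms coincide, and that they hold exactly when the class of ordinals is Woodin.

The hypotheses needed for particular instances depend on the L\'evy complexity of the classes involved. Bagaria, Casacuberta, Mathias and Rosick\'y \cite{BCMR} derived (I) and (II) for $\bS_n$-definable classes from $\bS_n$-$\VP$. This principle is provable for $n=1$, and for $n=2$ it amounts to a proper class of supercompact cardinals. Bagaria and Wilson \cite{BW} then showed, for $n\geq 2$, that $\WVP$ for $\Sigma_n$-definable sequences of graphs is equivalent to the existence of a $\Sigma_n$-strong cardinal. In their introduction they conjectured that (I) for $\bS_2$-definable subcategories is equivalent to the existence of a proper class of strong cardinals. Later work has characterized $\Sigma_n$-strong cardinals by product reflection \cite{BL} and by model-theoretic properties \cite{BO,OW}, and Casacuberta and Guti\'errez \cite{CG} have used the results of \cite{BW} to construct cohomological localizations. To our knowledge, the exact strength of (I), (II) and (III) at a given level of complexity has not been determined.

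Here we determine it for every $n\geq 2$, and the three answers are different (theorems \ref{mainbold} and \ref{osp}).
\begin{itemize}
\item[--] (I) for $\bS_n$-definable subcategories is equivalent to $\bS_n$-$\WVP$.
\item[--] (II) for $\bS_n$-definable $\Se$ is equivalent to the disjunction of $\bS_n$-$\VP$ and $\bS_{n+1}$-$\WVP$.
\item[--] (III) for $\bS_n$-definable $\Se$ is equivalent to $\bS_{n+1}$-$\WVP$.
\end{itemize}
In each case $\bP_{n-1}$-definable classes already give the full strength. The first item proves the conjecture. The second says, for $n=2$, that the orthogonal subcategory problem has a positive answer for all $\bS_2$-definable classes of morphisms precisely when there is a proper class of supercompact cardinals or a proper class of $\Sigma_3$-strong cardinals. This is so even if we only consider $\bP_1$-definable classes of homomorphisms of abelian groups. Thus (II) gives a sequence of principles interleaved with the hierarchy of \cite{BW} (corollary \ref{strict}).

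Our main theorem (\ref{main}) is parameter-free and strengthens that of \cite{BW}. There a $\Sigma_n$-strong cardinal is obtained from the assumption that every $\Pi_{n-1}$-definable class of graphs has an infimum in the homomorphism order which is a product of members of the class. We show that any infimum will do, and that if $n\geq 3$ it is enough to have suprema of $\Pi_{n-2}$-definable classes. We also find the optimal bound on the size of initial objects of $\Sigma_n$-definable limit-closed classes. It is $2^\kappa$, where $\kappa$ is the least $\Sigma_n$-strong cardinal.

The implications from large cardinals are short consequences of \cite{BW} and \cite{BCMR}, and the work lies in the converses. We use an algebraic variant of the $\mathcal{P}$-structures of \cite{W2}, whose homomorphisms act as extenders. Two further ideas are needed. One is a limit-closed class of algebras each of which determines, absolutely, the rank-initial segment of the universe that witnesses its membership in the class. This brings the complexity down to $\Pi_1$. The other is to allow algebras that compute the $\Sigma_n$-correct ordinals wrongly. A non-trivial homomorphism from such an algebra into a suitable correct one yields either a $\Sigma_{n+1}$-strong cardinal or an instance of $\VP$, and this is the source of the disjunction.

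\section{Preliminaries}

We work in ZFC. Classes are definable, and results that mention a level $n$ or $m$ of the L\'evy hierarchy are schemata. Boldface $\bS_n$ and $\bP_n$ allow set parameters, and lightface $\Sigma_n$ and $\Pi_n$ allow only those that are mentioned. We write $C^{(n)}$ for the class of ordinals $\alpha$ with $V_\alpha\preceq_{\Sigma_n}V$. It is closed, unbounded and $\Pi_n$-definable \cite{Ba}. By \emph{Kunen's theorem} we mean that, for every $\alpha$, the only elementary embedding $V_{\alpha+2}\to V_{\alpha+2}$ is the identity (\cite{Ka} 23.14).

\subsection{Definable classes of structures}
Signatures are finitary and may be many-sorted. The category of $\tau$-structures and homomorphisms is $\Str\tau$, and empty structures are allowed. A \emph{graph} is a set with a binary relation. \emph{Infima} and \emph{suprema} of classes of graphs refer to the preorder in which $X\leq Y$ when there is a homomorphism $X\to Y$.

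An object $X$ is \emph{injective} with respect to $s:Y\to Z$ if the map $\Hom(Z,X)\to\Hom(Y,X)$ induced by $s$ is onto, and \emph{orthogonal} to $s$ if this map is bijective. We write $\Inj(\Se)$ and $\Se^\perp$ for the classes of objects that are so related to all $s\in\Se$. The first is closed under products and the second under limits. If $\Se$ is $\Sigma_n$-definable and $n\geq 2$, then both are $\Pi_n$-definable.

We identify a class of objects with the full subcategory that it spans. A member of a class $\Ce$ is \emph{weakly initial} if it has a morphism to every member of $\Ce$. A \emph{weak reflection} of $X$ into $\Ce$ is a morphism $X\to I$, with $I\in\Ce$, through which every morphism from $X$ to a member of $\Ce$ factors. It is a \emph{reflection} if the factorizations are unique. The class is \emph{(weakly) reflective} if all objects have (weak) reflections.

As in \cite{BCMR}, complexity in a locally presentable category refers to a presentation by structures. We take such a category to be of the form $\Se_0^\perp\subseteq\Str\tau$, with $\Se_0$ a set. Every locally presentable category is equivalent to one of these (\cite{AR} 1.46). They are $\mathbf{\Delta}_2$-definable and closed under limits in $\Str\tau$.

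We shall use the following device to lower complexity. Suppose $n\geq 2$ and $\Ce$ is a $\Sigma_n$-definable class of non-empty graphs. For each $X\in\Ce$ and each witness $w$ to the outer existential quantifier, form the copy of $X$ in which every element $x$ is renamed $\langle x,w\rangle$. Both $X$ and $w$ can be recovered from the copy by $\Delta_1$ operations. So the copies form a $\Pi_{n-1}$-definable class, with the same parameters and the same isomorphism types as $\Ce$. The same can be done with the codomains of a class of morphisms. We call this \emph{padding}. It is of no use for limit-closed classes, since these are closed under isomorphism.

For every recursive one-sorted relational signature $\sigma$ there is a full embedding $G:\Str\sigma\to\Gra$ that is $\Delta_2$-definable without parameters (\cite{HP}, \cite{AR} 2.65; see also \cite{BW}, section 2). Prze\'zdziecki (\cite{Pr}, section 3) constructed a functor $H:\Gra\to\Ab$ that induces natural isomorphisms
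$$\mathbb{Z}[\Hom(X,Y)]\cong\Hom(HX,HY),$$
where $\mathbb{Z}[\,\cdot\,]$ denotes the free abelian group. The group $HX$ is the colimit of a fixed set-sized functor over the maps from countable graphs to $X$, so $H$ is $\mathbf{\Delta}_2$-definable. Let $\mathbf{0}$ be the empty $\sigma$-structure, let $o_X:\mathbf{0}\to X$ be the empty map, and let $\mathrm{pt}$ be the one-point structure whose relations are empty.

\begin{lemma}\label{functor}
Let $F$ be either $G$ or $H\circ G$.
\begin{enumerate}
\item If there is exactly one homomorphism $X\to Y$, then $F(Y)$ is orthogonal to $F(o_X)$.
\item If there is none, then $F(o_Y)$ does not factor through $F(o_X)$.
\item If $h:X\to Y$ takes at least $\theta$ values and $F(h)$ factors through $I$, then $|\Hom(F(\mathrm{pt}),I)|\geq\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate from the description of the morphisms between values of $F$. For (3), regard the elements $x$ of $X$ as maps $\mathrm{pt}\to X$. Since $F$ is faithful, there are at least $\theta$ distinct morphisms $F(h)\circ F(x)$, and each factors through the given morphism $I\to F(Y)$.
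\end{proof}

\subsection{Large cardinals}
For $m\geq 1$, let us say that $\kappa$ is \emph{$(\lambda,m)$-strong} if there is an elementary embedding $j:V\to M$ into a transitive class, with critical point $\kappa$, such that
$$j(\kappa)\geq\lambda,\qquad V_\lambda\subseteq M,\qquad (C^{(m)})^M\cap\lambda=C^{(m)}\cap\lambda.$$
This is expressible by means of extenders, and it is inherited by smaller $\lambda$. By \cite{BW}, section 5, a cardinal is \emph{$\Sigma_{m+1}$-strong} if and only if it is $(\lambda,m)$-strong for all $\lambda$, and the reader may take this as the definition. It is also shown there that $\Sigma_2$-strong means strong, that being $\Sigma_n$-strong is a $\Pi_n$ property, and that $\Sigma_n$-strong cardinals belong to $C^{(n)}$.

The principle $\Sigma_n$-$\WVP$ denies the existence of a $\Sigma_n$-definable sequence $\langle X_\alpha:\alpha\in\mathrm{OR}\rangle$ of graphs such that $\Hom(X_\alpha,X_\beta)$ is a singleton for $\alpha\geq\beta$ and is empty for $\alpha<\beta$. Allowing parameters gives $\bS_n$-$\WVP$.

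\begin{theorem}[\cite{BW}]\label{BWthm}
Let $n\geq 2$. Then $\Sigma_n$-$\WVP$ holds if and only if there is a $\Sigma_n$-strong cardinal, and $\bS_n$-$\WVP$ holds if and only if there is a proper class of them.
\end{theorem}

We take $\VP$ in the form used in \cite{Ba,BCMR}. Thus, $\Sigma_n(V_\gamma)$-$\VP$ says that every proper class of structures of a signature in $V_\gamma$, which is $\Sigma_n$-definable with parameters in $V_\gamma$, has two distinct members with an elementary embedding between them. The principle $\bS_n$-$\VP$ asserts this for all $\gamma$.

\begin{theorem}[\cite{Ba,BCMR}]\label{BCMRthm}
$\bS_2$-$\VP$ is equivalent to the existence of a proper class of supercompact cardinals and, for $n\geq 3$, $\bS_n$-$\VP$ is equivalent to the existence of a proper class of $C^{(n-2)}$-extendible cardinals. If $\bS_n$-$\VP$ holds, then in every locally presentable category all $\bS_n$-definable limit-closed classes are reflective, and so is $\Se^\perp$ for every $\bS_n$-definable $\Se$.
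\end{theorem}

Item (1) below is the Product Reflection Principle of \cite{BW}, and (3) follows from it by Freyd's construction of initial objects. We include the short proofs.

\begin{proposition}\label{upper}
Let $n\geq 2$, let $\kappa$ be $\Sigma_n$-strong, let $\tau\in V_\kappa$, and let $\Ce$ be a class of $\tau$-structures that is $\Sigma_n$-definable with parameters in $V_\kappa$.
\begin{enumerate}
\item $W=\prod(\Ce\cap V_\kappa)$ has a homomorphism to every member of $\Ce$.
\item If $\Ce$ is closed under products, then every $\tau$-structure in $V_\kappa$ has a weak reflection into $\Ce$.
\item If $\Ce$ is closed under limits, then it has an initial object of cardinality at most $2^\kappa$, and every $\tau$-structure in $V_\kappa$ has a reflection into $\Ce$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $Y\in\Ce$, take $\alpha>\kappa$ in $C^{(n)}$ with $Y\in V_\alpha$, and let $j:V\to M$ witness that $\kappa$ is $(\alpha+1,n-1)$-strong. The statement $Y\in\Ce$ holds in $V_\alpha$, and $V_\alpha\preceq_{\Sigma_{n-1}}M$, so it holds in $M$. Hence $Y\in j(\Ce\cap V_\kappa)$, and $f\mapsto j(f)(Y)$ is a homomorphism $W\to Y$.

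(2) Given $X\in V_\kappa$, apply (1) to the class of pairs $(Y,f)$ with $Y\in\Ce$ and $f:X\to Y$ a homomorphism. These are structures with a constant for each element of $X$.

(3) Let $I\subseteq W$ be the joint equalizer of all endomorphisms of $W$. It is weakly initial in $\Ce$, and $|I|\leq 2^\kappa$. If $I'\subseteq I$ is the equalizer of two homomorphisms from $I$ to a member of $\Ce$, then $I'\in\Ce$, so some endomorphism of $W$ has its range in $I'$. This endomorphism fixes $I$ pointwise, whence $I'=I$. Thus $I$ is initial. Reflections are obtained as in (2).
\end{proof}

\section{Algebras of local operations}

In this section and the next two we fix $m\geq 1$ and an infinite ordinal $\gamma$. Put
$$D=\{\nu>\gamma:\nu\in C^{(m)}\},\qquad E=\{\nu>\gamma:\nu\in C^{(m-1)}\cap C^{(1)}\}.$$
Thus $D\subseteq E$, and $E$ is $\Pi_{m-1}$-definable from $\gamma$ if $m\geq 2$.

Let $\varphi(v)$ be a formula of the language of set theory with $r\geq 0$ additional unary predicates. For $\nu\in E\cup\{0\}$, the \emph{local operation} on $\Ps(V_\nu)$ given by $\varphi$ is
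$$\Lambda_\varphi(X_1,\ldots,X_r)=\{x\in V_\nu:\langle V_{\rk(x)+\omega},\in,X_1,\ldots,X_r\rangle\models\varphi(x)\},$$
where the predicates are restricted to $V_{\rk(x)+\omega}$. The Boolean operations are local. The rank function is uniformly definable in these structures, so it may be used in $\varphi$.

\begin{definition}
For $\nu\in E\cup\{0\}$, let $T_\nu=\{\alpha<\nu:V_\alpha\preceq_{\Sigma_m}V_\nu\}$. The algebra $A_\nu$ has universe $\Ps(V_\nu)$, all the local operations, and two constants, interpreted as $\gamma\cap\nu$ and $T_\nu$.
\end{definition}

The signature is recursive, and $A_0$ has one element. If $\nu\in E$, then $T_\nu\subseteq C^{(m-1)}$, but the members of $T_\nu$ need not belong to $C^{(m)}$. However, if $\mu\in D$, $\nu\in E$ and $\mu\leq\nu$, then $V_\mu\preceq_{\Sigma_m}V_\nu$, and therefore
\begin{equation}\label{coherent}
T_\nu\cap\mu=T_\mu=C^{(m)}\cap\mu.
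\end{equation}
In this case, and also when $\mu=0$, the \emph{truncation} $t_{\nu\mu}(X)=X\cap V_\mu$ is a surjective homomorphism $A_\nu\to A_\mu$.

Note that all elements of $V_\nu$, and all ordinals $\alpha\leq\nu$, are elements of $A_\nu$.

\begin{lemma}\label{basic}
Let $\nu,\mu\in E$ and let $k:A_\nu\to A_\mu$ be a homomorphism.
\begin{enumerate}
\item $k$ is a Boolean homomorphism that preserves countable unions.
\item If $\alpha\leq\nu$, then $k(\alpha)$ is an ordinal, $\min(\alpha,\mu)\leq k(\alpha)\leq\mu$, and $k(V_\alpha)=V_{k(\alpha)}$. Moreover, $k(\nu)=\mu$.
\item If $\alpha<\nu$, $k(\alpha)<\mu$ and $X\subseteq V_\nu$, then $k$ restricts to an elementary embedding
$\langle V_{\alpha+1},\in,X\rangle\to\langle V_{k(\alpha)+1},\in,k(X)\rangle$.
\item Either $\nu\geq\mu$ and $k(X)=X\cap V_\mu$ for all $X$, or there is a least $\kappa\leq\nu$ with $k(\kappa)>\kappa$. In the second case, $\kappa$ is a limit ordinal, $\gamma<\kappa<\mu$, $k$ is the identity on $V_\kappa$, and $k(\alpha)>\alpha$ whenever $\kappa\leq\alpha\leq\nu$ and $\alpha<\mu$.
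\end{enumerate}
\end{lemma}

We call the ordinal $\kappa$ in (4) the \emph{critical point} of $k$.

\begin{proof}
(1) Given $X_i$ for $i<\omega$, let $Y=\{\langle i,x\rangle:i<\omega,\ x\in X_i\}$. The operations that send $Y$ to its $i$-th section, and to the union of these sections, are local.

(2) A set $X$ is an ordinal if and only if it equals $\{x\in X:x\text{ is an ordinal and }x\subseteq X\}$, and this is an equation between local operations. The set $V_\alpha=\{x:\rk(x)\in\alpha\}$ is obtained from $\alpha$ by a local operation, and $\nu$, the set of all ordinals in $V_\nu$, is a local constant. Likewise, for $\alpha<\nu$ the ordinal $\alpha+1$ is the set of ordinals included in $\alpha$, so
$$k(\alpha+1)=\min(k(\alpha)+1,\mu).$$
As $k$ preserves inclusion, $k(\alpha)\geq\min(\alpha,\mu)$ follows by induction.

(3) By the displayed equation, $k(\{\alpha\})=\{k(\alpha)\}$. So for every $\varphi$ we have $\alpha\in\Lambda_\varphi(X_1,\ldots,X_r)$ if and only if $k(\alpha)\in\Lambda_\varphi(k(X_1),\ldots,k(X_r))$. If $x_1,\ldots,x_r\subseteq V_\alpha$, then $k(x_1),\ldots,k(x_r)\subseteq V_{k(\alpha)}$. The assertion that $\langle V_{\alpha+1},\in,X\rangle$ satisfies a given formula at $x_1,\ldots,x_r$ can be written, uniformly in $\alpha$, as $\alpha\in\Lambda_\varphi(X,x_1,\ldots,x_r)$. This gives elementarity.

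(4) Suppose $\delta\leq\min(\nu,\mu)$ and $k$ fixes all ordinals below $\delta$. By (3) and induction on rank, $k$ is the identity on $V_\delta$, and then $k(X)\cap V_\delta=X\cap V_\delta$ for all $X$. If $k(\alpha)\leq\alpha$ for all $\alpha\leq\nu$, then $\mu=k(\nu)\leq\nu$, and taking $\delta=\mu$ gives the first alternative. Otherwise $\kappa$ exists, $\kappa<k(\kappa)\leq\mu$, and we may take $\delta=\kappa$. Since $k(0)=0$ and $k(\alpha+1)\leq k(\alpha)+1$, the ordinal $\kappa$ is a limit. Finally, if $k(\alpha)=\alpha<\mu$, then $\alpha<\nu$ and $k$ restricts to an elementary embedding of $V_{\alpha+2}$ into itself. By Kunen's theorem, $\alpha<\kappa$. This applies in particular to $\alpha=\gamma$.
\end{proof}

The first half of the next proof is the usual extender ultrapower, in the form given to it in \cite{W2}. The second half deals with the possible incorrectness of $T_\nu$.

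\begin{lemma}\label{extender}
Let $\nu\in E$, and let $\mu\in D$ be a limit point of $C^{(m)}$ of uncountable cofinality. If $k:A_\nu\to A_\mu$ has critical point $\kappa$ and $k(\kappa)=\mu$, then $\kappa$ is $(\mu,m)$-strong.
\end{lemma}

\begin{proof}
Since $k(V_\kappa)=V_\mu$, we have $k(X)=k(X\cap V_\kappa)$ for all $X$. For $a\in V_\mu$, the set
$$U_a=\{X\subseteq V_\kappa:a\in k(X)\}$$
is a countably complete ultrafilter. Suppose $\pi$ is a function such that $\pi(x)$ is defined from $x$ in $V_{\rk(x)+\omega}$ by a fixed formula. For example, $\pi$ may form a tuple from the coordinates of a finite or infinite sequence. Taking preimages under $\pi$ is a local operation, so $U_{\pi(a)}$ is the image of $U_a$ under $\pi$.

Consider the pairs $(f,a)$ with $f:V_\kappa\to V$ and $a\in V_\mu$. Put
$$(f,a)\in^*(g,b)\quad\text{iff}\quad\{\langle s,t\rangle\in V_\kappa:f(s)\in g(t)\}\in U_{\langle a,b\rangle},$$
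and define $=^*$ in the same way. By the coherence just noted, the usual induction proves \L o\'s's theorem: a formula $\varphi$ holds of $(f_1,a_1),\ldots,(f_r,a_r)$ if and only if
$$\{\langle s_1,\ldots,s_r\rangle\in V_\kappa:\varphi(f_1(s_1),\ldots,f_r(s_r))\}\in U_{\langle a_1,\ldots,a_r\rangle}.$$
In the existential step, the Axiom of Choice provides a witness of the form $(g,\langle a_1,\ldots,a_r\rangle)$.

The relation $\in^*$ is set-like modulo $=^*$, since every predecessor of $(g,b)$ is represented by a function into $\bigcup\mathrm{ran}(g)\cup\{\emptyset\}$. It is also well-founded. For if the pairs $(f_i,a_i)$ formed a descending sequence, then $a=\langle a_i:i<\omega\rangle$ would belong to $V_\mu$, and the countable completeness of $U_a$ would give an $s$ with $f_{i+1}(s(i+1))\in f_i(s(i))$ for all $i$. Let $M$ be the transitive collapse, with elements $[f,a]$, and let $j:V\to M$ be the elementary embedding given by the constant functions.

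\begin{claim}
$[\id,a]=a$ for all $a\in V_\mu$.
\end{claim}

\begin{proof}[Proof of claim]
The set $\{\langle s,t\rangle:s\in t\}$ is a local constant, so $[\id,c]\in[\id,a]$ if and only if $c\in a$. Suppose $[f,b]\in[\id,a]$, and let $Y=\{\langle s,u\rangle\in V_\kappa:f(s)=u\}$. Then $\langle b,a\rangle$ belongs to
$$k(\{\langle s,t\rangle:\exists u\in t\,(\langle s,u\rangle\in Y)\})=\{\langle s,t\rangle:\exists u\in t\,(\langle s,u\rangle\in k(Y))\}.$$
So $\langle b,c\rangle\in k(Y)$ for some $c\in a$, which means that $[f,b]=[\id,c]$. The claim follows by induction on the rank of $a$.
\end{proof}

Hence $V_\mu\subseteq M$, and $j(X)\cap V_\mu=k(X)$ for all $X\subseteq V_\kappa$. It follows that $j$ has critical point $\kappa$, that $j(\kappa)\geq\mu$, and that
\begin{equation}\label{jT}
j(T_\nu\cap\kappa)\cap\mu=T_\mu=C^{(m)}\cap\mu.
\end{equation}

\begin{claim}
$\kappa\in C^{(m)}$.
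\end{claim}

\begin{proof}[Proof of claim]
Let $\varphi(x)$ be a true $\Sigma_m$ statement about some $x\in V_\kappa$. It holds in $V_\beta$ for some $\beta\in C^{(m)}\cap\mu$ with $x\in V_\beta$. By \eqref{jT} and the elementarity of $j$, it holds in $V_\alpha$ for some $\alpha\in T_\nu\cap\kappa$ with $x\in V_\alpha$. In particular, $T_\nu\cap\kappa$ is unbounded in $\kappa$. So $V_\kappa\preceq_{\Sigma_m}V_\nu$, and $\varphi(x)$ holds in $V_\kappa$. Conversely, $\Sigma_m$ statements that hold in $V_\kappa$ hold in $V_\nu$, and are therefore true because $\nu\in C^{(m-1)}$.
\end{proof}

Now \eqref{coherent} gives $T_\nu\cap\kappa=C^{(m)}\cap\kappa$. So \eqref{jT} says that $M$ and $V$ agree on $C^{(m)}$ below $\mu$.
\end{proof}

Call $\mu\in D$ \emph{good} if it is a limit point of $C^{(m)}$ of uncountable cofinality, and every $(\mu,m)$-strong $\kappa<\mu$ is $\Sigma_{m+1}$-strong. There is a proper class of good ordinals. Indeed, the last requirement holds at all closure points of the function that sends each $\kappa$ which is not $\Sigma_{m+1}$-strong to the least $\lambda$ for which it is not $(\lambda,m)$-strong.

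\begin{proposition}\label{dichotomy}
Let $\mu$ be good, let $\nu\in E$, and let $k:A_\nu\to A_\mu$ be a homomorphism with critical point $\kappa$.
\begin{enumerate}
\item If $\nu\in D$, then $\kappa$ is $\Sigma_{m+1}$-strong.
\item If $m\geq 2$, then either $\kappa$ is $\Sigma_{m+1}$-strong or $\Sigma_m(V_\gamma)$-$\VP$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We first find an endomorphism $u$ of $A_\mu$ with critical point $\kappa$. If $\nu\leq\mu$, take $u=k\circ t_{\mu\nu}$. If $\nu>\mu$, then $k(V_\mu)=V_\mu$. So $k=u\circ t_{\nu\mu}$, where $u=k\restriction\Ps(V_\mu)$, and $u$ is a homomorphism because $t_{\nu\mu}$ is a surjective one.

Suppose that $u^i(\kappa)<\mu$ for all $i<\omega$. The supremum of these ordinals is less than $\mu$, and it is fixed by $u$ because $u$ preserves countable unions. This contradicts lemma \ref{basic}(4). So $u^i(\kappa)=\mu$ for some $i$. As $u^i$ has critical point $\kappa$, lemma \ref{extender} and the goodness of $\mu$ give the result.

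(2) If $k(\kappa)=\mu$, then lemma \ref{extender} gives the first alternative. So assume $k(\kappa)<\mu$. We obtain an embedding of the kind that appears in Magidor's characterization of supercompactness \cite{Ma}. Let $Y=T_\nu\setminus(\kappa+1)$. Then $k(Y)=T_\mu\setminus(k(\kappa)+1)$ is non-empty, and hence so is $Y$. Its least element $\beta$ is the set of ordinals $\xi$ such that no element of $Y$ is at most $\xi$. This is a local operation, so $k(\beta)=\min k(Y)$. By lemma \ref{basic}(3), $k$ restricts to an elementary embedding $V_\beta\to V_{k(\beta)}$, where $\beta\in C^{(m-1)}$ and $k(\beta)\in C^{(m)}$.

Let $\Ce$ be a proper class of structures as in $\Sigma_m(V_\gamma)$-$\VP$. Its signature and parameters are fixed by $k$. Since $k(\beta)\in C^{(m)}$, the model $V_{k(\beta)}$ satisfies that $\Ce$ has a member outside $V_{k(\kappa)}$. So there is $X\in V_\beta\setminus V_\kappa$ such that $V_\beta\models X\in\Ce$. By upward absoluteness, both $X$ and $k(X)$ belong to $\Ce$. They are distinct, because $k$ moves the rank of $X$ by lemma \ref{basic}(4). And $k$ restricts to an elementary embedding of $X$ into $k(X)$.
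\end{proof}

\begin{corollary}\label{homs}
Suppose there is no $\Sigma_{m+1}$-strong cardinal above $\gamma$, and let $\mu$ be good. Then for every $\nu\in D$,
$$\Hom(A_\nu,A_\mu)=\begin{cases}\{t_{\nu\mu}\}&\text{if }\nu\geq\mu,\\ \emptyset&\text{if }\nu<\mu.\end{cases}$$
If in addition $m\geq 2$ and $\Sigma_m(V_\gamma)$-$\VP$ fails, then the same holds for every $\nu\in E$.
\end{corollary}

\section{A class closed under limits}

We now define a $\Pi_m$ class of algebras that is closed under limits and detects the least $\Sigma_{m+1}$-strong cardinal above $\gamma$. Two local operations will be needed:
\begin{align*}
\Pow(X)&=\{x:x\subseteq X\},\\
\Sing(X,Y)&=\{x:x\subseteq X,\ x\notin X,\ x=Y\cap V_{\rk(x)}\}.
\end{align*}
In $A_\nu$, for $\alpha<\nu$ and $y$ of rank $\alpha$, we have $\Pow(V_\alpha)=V_{\alpha+1}$ and $\Sing(V_\alpha,y)=\{y\}$.

\begin{definition}
Let $\Le$ be the class of algebras $Z$, of the signature of the $A_\nu$, such that
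\begin{enumerate}
\item[(L1)] $Z$ is a Boolean algebra under the symbols for the Boolean operations, and $\Pow$ is monotone on $Z$,
\end{enumerate}
and for which there are $\lambda\in D\cup\{0\}$ and an injective homomorphism $e:A_\lambda\to Z$ such that
\begin{enumerate}
\item[(L2)] $e(\bigcup\mathcal{Y})=\sup\{e(Y):Y\in\mathcal{Y}\}$ for every $\mathcal{Y}\subseteq\Ps(V_\lambda)$, and
\item[(L3)] $e$ is the only homomorphism $A_\lambda\to Z$.
\end{enumerate}
We call $(\lambda,e)$ a \emph{core} of $Z$.
\end{definition}

\begin{lemma}\label{core}
Let $Z\in\Le$ have core $(\lambda,e)$, and let $\nu\geq\lambda$ be in $D\cup\{0\}$. Then $e\circ t_{\nu\lambda}$ is the only homomorphism $A_\nu\to Z$.
\end{lemma}

\begin{proof}
Let $k:A_\nu\to Z$ be a homomorphism. By induction on $\alpha\leq\lambda$ we have $e(V_\alpha)\leq k(V_\alpha)$, using the monotonicity of $\Pow$ at successor stages and (L2) at limit stages. Thus $k(V_\lambda)=1$, and so $k(X)=k(X\cap V_\lambda)$ for all $X$. Hence $k$ factors through the surjective homomorphism $t_{\nu\lambda}$, and the other factor is $e$ by (L3).
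\end{proof}

\begin{proposition}\label{limits}
$\Le$ is closed under limits.
\end{proposition}

\begin{proof}
Condition (L1) is equational. Suppose that $Z_i$ has core $(\lambda_i,e_i)$ for $i\in I$, and let $\lambda=\sup_i\lambda_i\in D\cup\{0\}$. The maps $e_i\circ t_{\lambda\lambda_i}$ are the components of a homomorphism $e:A_\lambda\to\prod_iZ_i$. It is injective because $V_\lambda=\bigcup_iV_{\lambda_i}$. It satisfies (L2) because suprema are computed coordinatewise, and (L3) by lemma \ref{core}.

Now let $f,g:Z\to Z'$ be homomorphisms between members of $\Le$, and let $(\lambda,e)$ be a core of $Z$. For large $\nu\in D$, lemma \ref{core} applied to $Z'$ gives $f\circ e\circ t_{\nu\lambda}=g\circ e\circ t_{\nu\lambda}$. So the range of $e$ lies in the equalizer of $f$ and $g$, and $(\lambda,e)$ is a core of this subalgebra of $Z$.
\end{proof}

The definition of $\Le$ begins with an existential quantifier over cores. We remove it by showing that a core is generated inside $Z$ by suprema and singletons, much as in the ZF-algebras of \cite{JM}.

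\begin{proposition}\label{definable}
$\Le$ is $\Pi_m$-definable from $\gamma$.
\end{proposition}

\begin{proof}
Let $\Phi(Z,\lambda,e)$ say that $Z$ is an algebra satisfying (L1) with core $(\lambda,e)$. The condition $\lambda\in D\cup\{0\}$ is $\Pi_m$, and $\mathrm{dom}(e)=\Ps(V_\lambda)$ is $\Pi_1$. The operations and constants of $A_\lambda$ are $\Delta_1$-definable from $\Ps(V_\lambda)$ and $\gamma$, so the remaining conditions are $\Pi_1$. Hence $\Phi$ is $\Pi_m$. Let $\mathrm{ZFC}^*$ be a sufficiently large finite fragment of ZFC.

\begin{claim}
If $\Phi(Z,\lambda,e)$ holds, then $\lambda$ and $e$ belong to every transitive model $N$ of $\mathrm{ZFC}^*$ with $Z\in N$.
\end{claim}

\begin{proof}[Proof of claim]
For $\alpha\leq\lambda$, let $e_\alpha=e\restriction\Ps(V_\alpha)$, and define $p_\alpha:V_\alpha\to Z$ by $p_\alpha(y)=e(\{y\})$. Since $e$ is an injective Boolean homomorphism, $y\in x$ if and only if $p_\alpha(y)\leq e(x)$, for $y\in V_\alpha$ and $x\subseteq V_\alpha$. Together with (L2), this gives
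\begin{align*}
\mathrm{dom}(e_\alpha)&=\{\{y\in\mathrm{dom}(p_\alpha):p_\alpha(y)\leq c\}:c\in Z\},\\
e_\alpha(x)&=\sup\{p_\alpha(y):y\in x\}.
\end{align*}
We have $\alpha=\lambda$ if and only if $e_\alpha(V_\alpha)=1$. If $\alpha<\lambda$, then $p_{\alpha+1}$ extends $p_\alpha$ by
$$p_{\alpha+1}(x)=\Sing(e_\alpha(V_\alpha),e_\alpha(x))\qquad(x\in\mathrm{dom}(e_\alpha)\setminus\mathrm{dom}(p_\alpha)).$$
Also $p_0=\emptyset$, and at limit stages we take unions.

These clauses form a recursion in which all quantifiers are bounded by $Z$ or by earlier values. So the recursion, when carried out in $N$, produces the true $p_\alpha$ and $e_\alpha$ for all $\alpha\leq\lambda$ in $N$. The elements $e_\alpha(V_\alpha)$ of $Z$ are pairwise distinct, and so by Replacement in $N$ the recursion cannot run through all the ordinals of $N$. Therefore $\lambda\in N$ and $e=e_\lambda\in N$.
\end{proof}

Every set belongs to a transitive model of $\mathrm{ZFC}^*$. So $Z\in\Le$ if and only if
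$$\forall N\,\big(N\text{ is a transitive model of }\mathrm{ZFC}^*\wedge Z\in N\ \rightarrow\ \exists\lambda,e\in N\ \Phi(Z,\lambda,e)\big),$$
where $\Phi$ is evaluated in $V$. By Collection, the $\Pi_m$ formulas are closed under bounded quantification, so this is $\Pi_m$.
\end{proof}

\begin{proposition}\label{initial}
If there is no $\Sigma_{m+1}$-strong cardinal above $\gamma$, then $\Le$ has no weakly initial object. If there is one, and $\kappa$ is the least, then $A_\kappa$ is initial in $\Le$.
\end{proposition}

\begin{proof}
Suppose there is none. By corollary \ref{homs}, $A_\mu\in\Le$ for every good $\mu$, with core $(\mu,\id)$. Every $Z\in\Le$ receives a homomorphism from some $A_\nu$ with $\nu\in D$. By the same corollary, $Z$ has no homomorphism to $A_\mu$ when $\mu>\nu$ is good.

Now let $\kappa$ be the least $\Sigma_{m+1}$-strong cardinal above $\gamma$, so that $\kappa\in D$. For $\mu>\kappa$ in $D$, take $j$ witnessing that $\kappa$ is $(\mu,m)$-strong. Then $h_\mu(X)=j(X)\cap V_\mu$ defines a homomorphism $A_\kappa\to A_\mu$ with critical point $\kappa$.

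If $u$ were an endomorphism of $A_\kappa$ other than the identity, it would have a critical point strictly between $\gamma$ and $\kappa$. For good $\mu>\kappa$ this would also be the critical point of $h_\mu\circ u$, and so it would be $\Sigma_{m+1}$-strong by proposition \ref{dichotomy}(1). This contradicts the choice of $\kappa$. Hence $A_\kappa\in\Le$.

Finally, let $Z\in\Le$ have core $(\lambda,e)$. If $\lambda>\kappa$, then $e\circ h_\lambda\circ t_{\lambda\kappa}$ is a non-injective homomorphism $A_\lambda\to Z$, contrary to (L3). So $\lambda\leq\kappa$, and by lemma \ref{core} there is exactly one homomorphism $A_\kappa\to Z$.
\end{proof}

\section{Infima and suprema of graphs}

From now on we also regard the $A_\nu$ as relational structures, replacing operations and constants by their graphs. This does not change the homomorphisms.

Suppose $R$ and $A$ are non-empty structures of disjoint relational signatures. Let $R*A$ be their disjoint union, with the relations of both, a unary predicate for each of the two parts, and a binary relation that holds of all pairs. Because of this last relation, a homomorphism from $R*A$ into a disjoint union of such structures lands in a single summand. Thus
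\begin{equation}\label{star}
\Hom\Big(R*A,\ \bigsqcup_i(R_i*A_i)\Big)\cong\bigsqcup_i\big(\Hom(R,R_i)\times\Hom(A,A_i)\big).
\end{equation}
In either signature, $\one$ denotes the one-point structure in which all relations hold.

\begin{proposition}\label{gap}
Suppose there is no $\Sigma_{m+1}$-strong cardinal above $\gamma$. Then some class of graphs that is $\Pi_m$-definable from $\gamma$ has no infimum. If $m\geq 2$, then some class of graphs that is $\Pi_{m-1}$-definable from $\gamma$ has no supremum.
\end{proposition}

\begin{proof}
Let $K_\nu=\langle\nu,\neq\rangle$. For $\nu\in E$ and $\mu\in D$, put
$$Q_\nu=K_\nu*A_\nu,\qquad B_\mu=(K_\mu*\one)\sqcup(\one*A_\mu).$$
There is always a homomorphism $Q_\nu\to B_\mu$. If $\nu\leq\mu$ we use the inclusion of $K_\nu$ in $K_\mu$, and if $\nu\geq\mu$ we use $t_{\nu\mu}$.

\begin{claim}
There is no graph $I$ such that $G(Q_\nu)\leq I\leq G(B_\mu)$ for all $\nu\in E$ and $\mu\in D$.
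\end{claim}

\begin{proof}[Proof of claim]
Given such an $I$, choose $\nu\in D$ greater than the cardinality of $\Hom(G(\mathrm{pt}),I)$, and a good $\mu>\nu$. A composite $G(Q_\nu)\to I\to G(B_\mu)$ is of the form $G(h)$. By corollary \ref{homs} and \eqref{star}, $h$ lands in $K_\mu*\one$, so it is injective on $K_\nu$. As $\nu$ is a cardinal, this contradicts lemma \ref{functor}(3).
\end{proof}

Hence $\{G(B_\mu):\mu\in D\}$ has no infimum and $\{G(Q_\nu):\nu\in E\}$ has no supremum. The first class is $\Sigma_{m+1}$-definable from $\gamma$, and the second is $\Sigma_m$-definable from $\gamma$ if $m\geq 2$. Padding completes the proof.
\end{proof}

\section{The main theorem}

In the next theorem no parameters are allowed, and a class of structures means a class of structures of one recursive signature.

\begin{theorem}\label{main}
For every $n\geq 2$, the following are equivalent:
\begin{enumerate}
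\item Some cardinal is $\Sigma_n$-strong.
\item $\Sigma_n$-$\WVP$.
\item Every $\Sigma_n$-definable limit-closed class of structures has an initial object.
\item Every $\Pi_{n-1}$-definable limit-closed class of structures has a weakly initial object.
\item Every $\Sigma_n$-definable class of graphs has an infimum.
\item Every $\Pi_{n-1}$-definable class of graphs has an infimum.
\end{enumerate}
If $n\geq 3$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(7)] Every $\Sigma_{n-1}$-definable class of graphs has a supremum.
\item[(8)] Every $\Pi_{n-2}$-definable class of graphs has a supremum.
\end{enumerate}
Moreover, if $\kappa$ is the least $\Sigma_n$-strong cardinal, then the initial objects in {\rm(3)} have cardinality at most $2^\kappa$, and this bound is attained by a $\Pi_{n-1}$-definable class.
\end{theorem}

\begin{proof}
Theorem \ref{BWthm} gives (1)$\Leftrightarrow$(2). The implications (3)$\Rightarrow$(4), (5)$\Rightarrow$(6) and (7)$\Rightarrow$(8) are trivial.

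Let $\kappa$ be $\Sigma_n$-strong. Then (3) and the upper bound are proposition \ref{upper}(3). For (5), the product $W$ in proposition \ref{upper}(1) is a lower bound of $\Ce$. Every lower bound maps to each factor of $W$, and hence to $W$. For (7), the upper bounds of a $\Sigma_{n-1}$-definable class form a $\Pi_{n-1}$-definable class that is closed under products. By proposition \ref{upper}(1) this class has a least member.

For the converses, take $m=n-1$ and $\gamma=\omega$. If (1) fails, then so does (4), by propositions \ref{limits}, \ref{definable} and \ref{initial}. So do (6) and, when $n\geq 3$, (8), by proposition \ref{gap}. Finally, if $\kappa$ is the least $\Sigma_n$-strong cardinal, then the initial object of $\Le$ is $A_\kappa$, which has cardinality $2^\kappa$.
\end{proof}

With parameters, initial objects turn into reflections. The conjecture of \cite{BW} is the equivalence of (1) and (3) below for $n=2$.

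\begin{theorem}\label{mainbold}
For every $n\geq 2$, the following are equivalent:
\begin{enumerate}
\item The $\Sigma_n$-strong cardinals form a proper class.
\item $\bS_n$-$\WVP$.
\item In every locally presentable category, all $\bS_n$-definable limit-closed classes are reflective.
\item In every locally presentable category, all $\bP_{n-1}$-definable limit-closed classes are reflective.
\item All $\bS_n$-definable limit-closed classes of graphs are reflective.
\item All $\bS_n$-definable limit-closed classes of abelian groups are reflective.
\item Every $\bP_{n-1}$-definable class of graphs has an infimum.
\end{enumerate}
If $n\geq 3$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(8)] In every locally presentable category, $\Inj(\Se)$ is weakly reflective for all $\bS_{n-1}$-definable $\Se$.
\item[(9)] In $\Gra$, $\Inj(\Se)$ is weakly reflective for all $\bP_{n-2}$-definable $\Se$.
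\item[(10)] Every $\bP_{n-2}$-definable class of graphs has a supremum.
\end{enumerate}
\end{theorem}

\begin{proof}
Again (1)$\Leftrightarrow$(2) is theorem \ref{BWthm}. Given (1), we obtain (3), (7) and (8) from proposition \ref{upper}, taking $\kappa$ above the ranks of the signature, the parameters and the object to be reflected. Clearly (3) implies (4), (5) and (6), and (8) implies (9). For (9)$\Rightarrow$(10), a supremum of $\Ce$ is given by a weak reflection of the empty graph into $\Inj(\{\emptyset\to X:X\in\Ce\})$.

Now suppose there is no $\Sigma_n$-strong cardinal above some infinite $\gamma$, and let $m=n-1$. By proposition \ref{initial}, the initial algebra has no reflection into $\Le$, so (4) fails. By proposition \ref{gap}, (7) fails, and so does (10) if $n\geq 3$.

It remains to refute (5) and (6). Here we adapt the arguments of \cite{ART} and \cite{Pr}. Let $F$ be $G$ or $H\circ G$, respectively. Let $D'$ be the class of $\mu\in D$ such that the identity is the only endomorphism of $A_\mu$. It is $\bS_n$-definable, and it contains all good ordinals by corollary \ref{homs}. Let $\Ce$ be the closure of $\{F(A_\mu):\mu\in D'\}$ under limits. An object is in $\Ce$ if and only if it occurs in some transfinite sequence, each term of which is either an $F(A_\mu)$ with $\mu\in D'$ or a limit of a diagram of earlier terms. So $\Ce$ is $\bS_n$-definable.

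If $\mu\in D'$ and $\nu\geq\mu$ is in $D$, then there is exactly one homomorphism $A_\nu\to A_\mu$, by lemma \ref{core}. By lemma \ref{functor}(1) and induction along the sequences above, each member of $\Ce$ is therefore orthogonal to $F(o_{A_\nu})$ for all sufficiently large $\nu\in D$. Suppose $r:F(\mathbf{0})\to I$ is a reflection into $\Ce$. Then $r$ factors through $F(o_{A_\nu})$ for some $\nu\in D$. If $\mu>\nu$ is good, then $F(o_{A_\mu})$ factors through $r$, and hence through $F(o_{A_\nu})$. This contradicts corollary \ref{homs} and lemma \ref{functor}(2).
\end{proof}

\section{The orthogonal subcategory problem}

Let $\bS_n$-$\OSP$ be the statement that, in every locally presentable category, $\Se^\perp$ is reflective for all $\bS_n$-definable classes $\Se$ of morphisms. For $n\geq 2$ it follows from $\bS_n$-$\VP$, by theorem \ref{BCMRthm}. It also follows from $\bS_{n+1}$-$\WVP$, by theorem \ref{mainbold}, because $\Se^\perp$ is $\bP_n$-definable. We shall see that it holds only when one of these two principles does.

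We need a definable rigid sequence, which we obtain in the familiar way from Kunen's theorem.

\begin{lemma}\label{rigid}
Let $n\geq 2$, let $\gamma$ be infinite, and suppose that $\Sigma_n(V_\gamma)$-$\VP$ fails. Then there is a $\bS_n$-definable sequence $\langle R_\alpha:\alpha>\gamma\rangle$ of structures of a recursive relational signature, with $|R_\alpha|\geq|\alpha|$, such that $\Hom(R_\alpha,R_\beta)$ is empty for $\alpha\neq\beta$ and contains only the identity for $\alpha=\beta$.
\end{lemma}

\begin{proof}
Let $\Ce$ be a counterexample to $\Sigma_n(V_\gamma)$-$\VP$. For $\alpha>\gamma$, let $\lambda_\alpha$ be the least $\lambda>\alpha$ in $C^{(n-1)}$ such that $V_\lambda$ satisfies that $\Ce$ has a member of rank greater than $\alpha$. Minimality can be checked in $V_\lambda$, so the function $\alpha\mapsto\lambda_\alpha$ is $\bS_n$-definable. Let $R_\alpha$ be the expansion of $\langle V_{\lambda_\alpha+2},\in\rangle$ by one relation for each formula with parameters $\alpha$ and $\gamma$.

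A homomorphism $j:R_\alpha\to R_\beta$ is an elementary embedding such that $j(\gamma)=\gamma$, $j(\alpha)=\beta$ and $j(\lambda_\alpha)=\lambda_\beta$. By Kunen's theorem it is the identity on $V_\gamma$, so it fixes the signature and the parameters of $\Ce$. Take $X\in V_{\lambda_\alpha}$ of rank $\rho>\alpha$ with $V_{\lambda_\alpha}\models X\in\Ce$. Then $X$ and $j(X)$ belong to $\Ce$, and $j$ restricts to an elementary embedding between them. So $j(X)=X$, and hence $j(\rho)=\rho$. By Kunen's theorem $j$ is the identity on $V_{\rho+2}$, which gives $\alpha=\beta$. One more application of Kunen's theorem shows that $j$ is the identity.
\end{proof}

\begin{theorem}\label{osp}
For every $n\geq 2$, the following are equivalent:
\begin{enumerate}
\item At least one of $\bS_n$-$\VP$ and $\bS_{n+1}$-$\WVP$ holds.
\item $\bS_n$-$\OSP$.
\item In $\Gra$, $\Se^\perp$ is reflective for all $\bP_{n-1}$-definable $\Se$.
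\item In $\Ab$, $\Se^\perp$ is reflective for all $\bP_{n-1}$-definable $\Se$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that (1) implies (2), and (2) trivially implies (3) and (4). Suppose that (1) fails. By theorem \ref{BWthm}, we may choose an infinite $\gamma$ so large that $\Sigma_n(V_\gamma)$-$\VP$ fails and there is no $\Sigma_{n+1}$-strong cardinal above $\gamma$. Let $m=n$, and take the structures $R_\alpha$ from lemma \ref{rigid}. For $\nu\in E$ and good $\mu$, put
$$Q_\nu=R_\nu*A_\nu,\qquad B_\mu=(\one*A_\mu)\sqcup\bigsqcup_{\gamma<\alpha<\mu}(R_\alpha*\one).$$

\begin{claim}\label{unique}
There is exactly one homomorphism $h_{\nu\mu}:Q_\nu\to B_\mu$. If $\nu<\mu$, then it is injective on $R_\nu$.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{star},
$$\Hom(Q_\nu,B_\mu)\cong\Hom(A_\nu,A_\mu)\sqcup\bigsqcup_{\gamma<\alpha<\mu}\Hom(R_\nu,R_\alpha).$$
The second part of corollary \ref{homs} applies to every $\nu\in E$. So if $\nu\geq\mu$, the right-hand side consists of $t_{\nu\mu}$ alone, and if $\nu<\mu$ it consists of the identity of $R_\nu$ alone.
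\end{proof}

Let $F$ be $G$ or $H\circ G$, and let $\Ke$ be $\Gra$ or $\Ab$ accordingly. Consider the class of morphisms of $\Ke$
$$\Se=\{F(o_{Q_\nu}):\nu\in E\}.$$
Since $E$ is $\bP_{n-1}$-definable, $\Se$ is $\bS_n$-definable. Note that its definition mentions neither $C^{(n)}$ nor the good ordinals. By claim \ref{unique} and lemma \ref{functor}(1), $F(B_\mu)\in\Se^\perp$ for every good $\mu$.

Suppose $r:F(\mathbf{0})\to I$ is a reflection into $\Se^\perp$. Choose $\nu\in E$ greater than the cardinality of $\Hom(F(\mathrm{pt}),I)$, and a good $\mu>\nu$. As $I\in\Se^\perp$, there is $w:F(Q_\nu)\to I$ with $w\circ F(o_{Q_\nu})=r$. As $F(B_\mu)\in\Se^\perp$, there is $v:I\to F(B_\mu)$ with $v\circ r=F(o_{B_\mu})$. Now $v\circ w$ and $F(h_{\nu\mu})$ have the same composite with $F(o_{Q_\nu})$, so they are equal by orthogonality. But $h_{\nu\mu}$ takes at least $\nu$ values, contrary to lemma \ref{functor}(3).

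Thus $\Se^\perp$ is not reflective. Padding turns $\Se$ into a $\bP_{n-1}$-definable class with the same orthogonal class, so both (3) and (4) fail.
\end{proof}

\begin{corollary}\label{strict}
Let $n\geq 2$. Then
$$\bS_{n+1}\text{-}\WVP\ \Longrightarrow\ \bS_n\text{-}\OSP\ \Longrightarrow\ \bS_n\text{-}\WVP.$$
Over {\rm ZFC}, the principle $\bS_n$-$\OSP$ is equiconsistent with $\bS_{n+1}$-$\WVP$, and it implies the consistency of $\bS_n$-$\WVP$. However, if $\bS_n$-$\VP$ is consistent with {\rm ZFC}, then $\bS_n$-$\OSP$ does not imply that there is even one $\Sigma_{n+1}$-strong cardinal.
\end{corollary}

\begin{proof}
By theorems \ref{BCMRthm} and \ref{mainbold}, $\bS_n$-$\VP$ implies $\bS_n$-$\WVP$. So the displayed implications follow from theorem \ref{osp}. Also, $\bS_n$-$\VP$ gives a supercompact cardinal, and hence a Woodin cardinal $\delta$ (\cite{Ka}, section 26). Then $V_\delta$ is a model of ZFC and of every level of $\WVP$ \cite{W2}. This proves the equiconsistency.

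Each of $\bS_n$-$\WVP$ and $\bS_n$-$\VP$ is equivalent to the existence of a proper class of cardinals with a $\Pi_n$ property (see \cite{BW} and \cite{Ba}), and is therefore $\Pi_{n+2}$. A $\Sigma_{n+1}$-strong cardinal $\kappa$ is inaccessible and belongs to $C^{(n+1)}$, so each of the two principles holds in $V_\kappa$ if it holds in $V$. It follows that under either alternative in theorem \ref{osp}(1) there is a set model of $\mathrm{ZFC}+\bS_n$-$\WVP$. It also follows that if $\bS_n$-$\VP$ implied the existence of a $\Sigma_{n+1}$-strong cardinal, then it would prove its own consistency. Since $\bS_n$-$\VP$ implies $\bS_n$-$\OSP$, the last assertion is a consequence of G\"odel's second incompleteness theorem.
\end{proof}

Like theorem \ref{BWthm}, our results concern the levels $\Sigma_n$ with $n\geq 2$. At level $\bS_1$, statements (I) and (II) of the introduction are provable in ZFC \cite{BCMR}, so the first two equivalences listed there remain true for $n=1$. We have not determined the strength of (III) for $\bS_1$-definable classes of morphisms. By theorem \ref{mainbold}, it follows from a proper class of $\Sigma_3$-strong cardinals.

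\end{document}
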